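\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newlist{tfae}{enumerate}{1}
\setlist[tfae,1]{label=(\roman*)}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\Top}{\mathsf{Top}}
\newcommand{\TopV}{\Top{\,\Downarrow\,}VZ}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
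\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\rk}{rk}

\title{The inverse problem for type I \(C^*\)-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The primitive ideal space of a separable type I \(C^*\)-algebra is second
  countable, locally compact, sober and almost Hausdorff. We show that these
  conditions are not sufficient, even for compact T1-spaces. Our spaces come
  from objects of the lax comma category \(\TopV\), where \(VZ\) is the lower
  Vietoris space of a compact metric space \(Z\). When \(Z\) is an arc, we
  characterise the realisable ones by a descent condition. When \(Z\) is a
  finite graph, arithmetic enters: for an explicit class of finitely described
  spaces, deciding realisability by a type I algebra is equivalent to Hilbert's
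  tenth problem over \(\bQ\).
\end{abstract}

\section*{Introduction}

In their work on lax comma categories of topological spaces, Clementino, Hofmann
and Prezado \cite{CHP25} study a space \(A\) together with a continuous map
\(\alpha\) into a topological \(\bigwedge\)-semilattice. They evaluate
\(\alpha\) at an ultrafilter \(\fa\) by taking the smallest convergence point
\(\sigma(U\alpha(\fa))\), and they obtain obstructions to descent from test
spaces in which a new limit is attached to an ultrafilter. Here we use their
notation in studying a question of a different origin: which spaces are primitive ideal
spaces of type I \(C^*\)-algebras?

The primitive ideal space \(\Prim E\) of a separable \(C^*\)-algebra \(E\) is a
\emph{Dini space}: it is second countable, locally compact and sober. The
converse question, known as the inverse problem, is posed in \cite{HK05} and in
\cite[Problem~LXXI]{STW25}. Bratteli and Elliott \cite{BE78} identified the
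primitive ideal spaces of AF algebras, and Harnisch and Kirchberg \cite{HK05}
described those of separable nuclear algebras by means of maps from locally
compact Polish spaces. It is announced in \cite{Kir11} that the latter class
contains all coherent Dini spaces, and that it contains a Dini space whenever it
contains a dense open subspace and its complement.

An algebra is of \emph{type I} if the image of each irreducible representation
contains the compact operators, and \emph{liminal} if it always equals the
compact operators. A type I algebra is liminal exactly when its primitive ideal
space is T1. For type I algebras there is one more classical restriction
\cite[4.4.5]{Dix77}: the space is \emph{almost Hausdorff}, that is, each
non-empty closed subset has a non-empty relatively open Hausdorff subset. The
type I case of the inverse problem is therefore the following question.
\begin{center}
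  \emph{Is every almost Hausdorff Dini space the primitive ideal space of a
  type I algebra?}
\end{center}
The answer is positive for locally Hausdorff spaces \cite{CHR13}. The earlier
work closest to ours is that of Delaroche \cite{Del72} on spectra of extensions
of algebras with continuous trace. We know of no earlier answer to the general
question. A counterexample has to exclude every type I algebra, including those
whose subquotients on the Hausdorff pieces do not have continuous trace.

We answer the question negatively. We call a space \emph{realisable} if it is
homeomorphic to \(\Prim E\) for some type I algebra \(E\), separable or not.
Compactness does not include the Hausdorff property, and local compactness means
that each point has a base of compact neighbourhoods.

In Section~\ref{sec:comp} we turn suitable objects \((A,\alpha)\) of \(\TopV\)
into compact, almost Hausdorff, T1 Dini spaces \(X_\alpha=A+Z\). In
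Section~\ref{sec:rank} we compute ranks along ultrafilters. In
Section~\ref{sec:descent} we take for \(Z\) an arc and characterise the
realisable spaces, with no restriction on the dimension of \(A\)
(Theorem~\ref{thm:arc}). It follows that a sequence of circles accumulating on an
arc need not be realisable (Corollary~\ref{cor:counter}).

In the last section \(Z\) is a finite graph and \(\alpha\) is given by finitely
many finite relations. We show that \(X_\alpha\) is realisable exactly when an
explicit system of equations has a positive rational solution
(Theorem~\ref{thm:network}). Consequently, from each integer polynomial \(F\) one
can compute a space which is realisable if and only if \(F\) has a rational zero
(Theorem~\ref{thm:H10}). We do not describe all realisable spaces; this last
theorem shows that any description of them must include a criterion for the
existence of rational points on varieties.

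\section{Compactifications from \(\TopV\)}
\label{sec:comp}

In this section we construct the spaces to be studied.
\begin{center}
  \emph{Throughout the paper \(Z\) is a non-empty compact metric space, and\\
  \(A\) is a non-compact, second countable, locally compact Hausdorff space.}
\end{center}
We first recall some notions from \cite[Section~1]{CHP25}. The \emph{lower
Vietoris space} \(VZ\) consists of the closed subsets of \(Z\). A map
\(\alpha\colon A\to VZ\) is continuous when
\[
  \alpha^-(W)=\{a\in A\mid \alpha(a)\cap W\neq\varnothing\}
\]
is open for each open \(W\subseteq Z\). The natural order of \(VZ\) is reverse
inclusion, so infima are closures of unions. The objects of \(\TopV\) are spaces
with a continuous map to \(VZ\), and a morphism \((A,\alpha)\to(B,\beta)\) is a
continuous map \(f\) with \(\alpha\leq\beta\cdot f\). Write \(e\colon Z\to VZ\)
for \(z\mapsto\{z\}\). The morphisms \((A,\alpha)\to(Z,e)\) are then the
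continuous selections of \(\alpha\). The functor \(\TopV\to\Top\) is topological,
and the \emph{initial lift} of a family of continuous maps \(f_i\colon A\to Z\),
with respect to \((Z,e)\), is
\[
  \bigwedge_i e\cdot f_i\colon A\longrightarrow VZ,\qquad
  a\longmapsto\overline{\{f_i(a)\mid i\in I\}}.
\]
For an ultrafilter \(\fa\) on \(A\), the image ultrafilter \(U\alpha(\fa)\) has
the smallest convergence point
\begin{equation}\label{eq:sigma}
  \sigma(U\alpha(\fa))
  =\{z\in Z\mid \alpha^-(W)\in\fa\text{ for each open }W\ni z\}.
\end{equation}
If \(\alpha\) has non-empty values, this is the limit of \(\alpha\) along \(\fa\)
for the Hausdorff metric \(d\).

An ultrafilter on \(A\) is \emph{divergent} if it contains no compact set;
equivalently, if it has no limit in \(A\). A subset of \(A\) belongs to some
divergent ultrafilter unless it is contained in a compact set. Applying this to
the sets \(\{a\mid d(\alpha(a),\beta(a))\geq\varepsilon\}\), we obtain:

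\begin{lemma}\label{lem:asymp}
  Let \(\alpha,\beta\colon A\to VZ\) have non-empty values. Then
  \(\sigma(U\alpha(\fa))=\sigma(U\beta(\fa))\) for all divergent \(\fa\) if and
  only if \(d(\alpha(a),\beta(a))\) tends to \(0\) at infinity.
\end{lemma}

A \emph{compactification of \(A\) by \(Z\)} is a compact space \(X\) on the set
\(A+Z\) which has \(A\) as an open subspace and \(Z\) as a closed subspace, and
in which any point of \(A\) and any point of \(Z\) have disjoint neighbourhoods.
We ask neither that \(A\) be dense nor that \(X\) be Hausdorff. We write
\(\lim\fx\) for the set of limits in \(X\) of an ultrafilter \(\fx\).

If \(\fx\) contains \(Z\) or converges in \(A\), then \(\lim\fx\) is a singleton.
Hence \(X\) is T1, and its topology is determined by the non-empty sets
\(\lim\fa\subseteq Z\), for \(\fa\) divergent. We say that an object
\((A,\alpha)\) of \(\TopV\) \emph{presents} \(X\) if
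\[
  \lim\fa=\sigma(U\alpha(\fa))\qquad\text{for every divergent }\fa.
\]

\begin{proposition}\label{prop:dini}
  Let \(\alpha\colon A\to VZ\) have non-empty values and be continuous for the
  Hausdorff metric. Then \((A,\alpha)\) presents a unique compactification
  \(X_\alpha\), and \(X_\alpha\) is an almost Hausdorff Dini space.
\end{proposition}
\begin{proof}
  Take as a base the open subsets of \(A\) and the sets
  \[
    [W,K]=W\cup(\alpha^-(W)\setminus K),
  \]
  with \(W\subseteq Z\) open and \(K\subseteq A\) compact. This is a base because
  \([W,K]\cap[W',K']\) is the union of \([W\cap W',K\cup K']\) and an open subset
  of \(A\). It induces the given topologies on \(A\) and \(Z\), and countably
  many of its members suffice. A compact neighbourhood \(K\) of \(a\in A\) is
  disjoint from \([Z,K]\). By \eqref{eq:sigma}, a divergent \(\fa\) has limit set
  \(\sigma(U\alpha(\fa))\), which is non-empty. So we have a compactification
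  presented by \((A,\alpha)\).

  To check local compactness at a point \(z\in W\) of \([W,K]\), choose a closed
  neighbourhood \(C\subseteq W\) of \(z\) in \(Z\) and a relatively compact open
  set \(O\supseteq K\) in \(A\). The set
  \[
    C\cup\{a\in A\setminus O\mid\alpha(a)\cap C\neq\varnothing\}
  \]
  lies between \([\operatorname{int}C,\overline{O}]\) and \([W,K]\). It is
  compact: its second part is closed in \(A\), and a divergent ultrafilter
  containing that part has a limit in \(C\).

  A point of \(A\) can be separated from any other point. Thus an irreducible
  closed set is a singleton of \(A\) or lies in the Hausdorff space \(Z\), and
  \(X_\alpha\) is sober. Finally, a non-empty closed set either meets the open
  Hausdorff set \(A\) or lies in \(Z\), so \(X_\alpha\) is almost Hausdorff.
\end{proof}

\section{Ranks}
\label{sec:rank}

Let \(E\) be a \(C^*\)-algebra. For \(x\in\Prim E\) we choose an irreducible
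representation \(\pi_x\) on a Hilbert space \(H_x\) with kernel \(x\). For
\(b\in E\), the \emph{norm function} \(N_b(x)=\|\pi_x(b)\|\) is lower
semicontinuous, and \(\{N_b\geq c\}\) is compact for \(c>0\)
\cite[3.3.2 and 3.3.7]{Dix77}. This gives a formula of Fell \cite{Fel60}: for
each ultrafilter \(\fx\) on \(\Prim E\),
\begin{equation}\label{eq:fell}
  \lim\nolimits_{\fx}N_b=\sup\{N_b(x)\mid x\in\lim\fx\}.
\end{equation}
As the sets \(\{N_b>0\}\) form a base, we also have
\begin{equation}\label{eq:conv}
  x\in\lim\fx\iff N_b(x)\leq\lim\nolimits_{\fx}N_b\text{ for all }b\in E.
\end{equation}

\begin{lemma}\label{lem:recognise}
  Let \((A,\alpha)\) present \(X\), and let \(E\) be a liminal algebra with
  \(\Prim E=A+Z\) as a set. Assume that each \(N_b\) is continuous on \(A\) and
  on \(Z\), for their given topologies, and that
  \[
    \lim\nolimits_{\fa}N_b=\max\{N_b(z)\mid z\in\sigma(U\alpha(\fa))\}
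  \]
  for each divergent \(\fa\). Then \(\Prim E=X\) as a space.
\end{lemma}
\begin{proof}
  The primitive ideals of \(E\) are maximal. So, by \eqref{eq:conv}, an
  ultrafilter converging to \(y\) in \(A\) or in \(Z\) has \(y\) as its only
  limit in \(\Prim E\). In particular, closed subsets of \(Z\) are closed in
  \(\Prim E\). If \(C\) is closed and \(x\notin C\), some \(N_b\) vanishes on
  \(C\) but not at \(x\). Hence, again by \eqref{eq:conv}, a divergent \(\fa\)
  has limit set \(\sigma(U\alpha(\fa))\) in \(\Prim E\).
\end{proof}

Assume now that \(E\) is liminal. For a self-adjoint \(p\in E\), let \(\rk_x(p)\)
be the number of eigenvalues of \(\pi_x(p)\) greater than \(1/2\), counted with
multiplicity. This number is finite. We say that \(p\) is a \emph{projection at}
\(x\) if \(\pi_x(p)\) is a projection. Let \(\theta\colon\bR\to\bR\) be \(0\) up
to \(1/4\), be \(1\) from \(3/4\) on, and be affine in between. Then
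\(\rk_x(\theta(p))=\rk_x(p)\) for all \(x\), and
\begin{equation}\label{eq:theta}
  N_{p^2-p}(x)<3/16\implies\theta(p)\text{ is a projection at }x.
\end{equation}

The next lemma is an additive counterpart of \eqref{eq:fell}. It is a version for
ranks of the familiar limit formulas with multiplicities (see \cite{Del72,
ASS97}); it does not require the multiplicities to be bounded.

\begin{lemma}\label{lem:rank}
  Let \(E\) be liminal and let \(\fx\) be an ultrafilter on \(\Prim E\) with
  finite limit set \(S\). For each \(z\in S\) there is a self-adjoint \(q_z\)
  which is a projection of rank one at \(z\) and vanishes on
  \(S\setminus\{z\}\). For any such choice, and any self-adjoint \(p\) which is a
  projection at each point of \(S\), we have
  \[
    \rk_x(q_z)\geq1\quad(z\in S)
    \qquad\text{and}\qquad
    \rk_x(p)=\sum_{z\in S}\rk_z(p)\rk_x(q_z)
  \]
  for \(\fx\)-almost all \(x\).
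\end{lemma}
\begin{proof}
  The points of \(S\) are distinct maximal ideals, so \(E\) maps onto
  \(\bigoplus_{z\in S}\bK(H_z)\). This gives the \(q_z\). By \eqref{eq:fell}, if
  \(b\) vanishes on \(S\), then \(N_b\) tends to \(0\) along \(\fx\). After
  applying \(\theta\), we may therefore assume that \(p\) and the \(q_z\) are
  projections at almost all \(x\). By \eqref{eq:fell}, \(\pi_x(q_z)\neq0\) for
  almost all \(x\).

  Consider the pairs \(i=(z,j)\) with \(z\in S\) and \(1\leq j\leq\rk_z(p)\), and
  put \(q_i=q_z\). Choose \(v_i\in E\) vanishing on \(S\setminus\{z\}\) so that,
  for each \(z\), the \(\pi_z(v_{z,j})\) are partial isometries with initial
  projection \(\pi_z(q_z)\) and with final projections adding up to
  \(\pi_z(p)\). The elements
  \[
    q_iv_i^*pv_kq_k-\delta_{ik}q_i
    \qquad\text{and}\qquad
    \sum_i pv_iq_iv_i^*p-p
  \]
  vanish on \(S\). Hence, for almost all \(x\), the operator
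  \[
    T_x\colon\bigoplus_i\pi_x(q_i)H_x\longrightarrow\pi_x(p)H_x,\qquad
    (\xi_i)\longmapsto\sum_i\pi_x(pv_i)\xi_i
  \]
  satisfies \(\|T_x^*T_x-1\|<1\) and \(\|T_xT_x^*-1\|<1\). So \(T_x\) is
  bijective, and we compare dimensions.
\end{proof}

We call a subspace \(C\subseteq\Prim E\) \emph{tame} if every ultrafilter on
\(C\) which converges in \(C\) has only one limit in \(\Prim E\). For instance,
if \(\Prim E\) is a compactification of \(A\) by \(Z\), then both \(A\) and \(Z\)
are tame. By \eqref{eq:fell}, norm functions are continuous on a tame subspace
\(C\). Let \(p\) and \(q\) be projections at \(z\in C\), with \(\rk_z(q)=1\).
Applying Lemma~\ref{lem:rank} to all ultrafilters on \(C\) converging to \(z\),
we get
\begin{equation}\label{eq:local}
  \rk_x(q)\geq1\quad\text{and}\quad\rk_x(p)=\rk_z(p)\rk_x(q)
  \qquad\text{for all \(x\in C\) near \(z\).}
\end{equation}
Thus ratios of ranks are locally constant, although the ranks themselves may
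jump.

\begin{lemma}\label{lem:weight}
  Let \(E\) be liminal and let \(\gamma\) be a path in a tame subspace of
  \(\Prim E\). There is a unique function \(w\colon[0,1]\to\bQ_{>0}\) with
  \(w(0)=1\) and the following property: whenever \(p\) is a projection at
  \(\gamma(t_0)\), the function \(w(t)\rk_{\gamma(t)}(p)\) is constant near
  \(t_0\).
\end{lemma}
\begin{proof}
  Consider positive functions with this property on relatively open subintervals
  of \([0,1]\). Taking \(p\) of rank one at \(\gamma(t_0)\), we see that the
  ratio of two of them is locally constant. This proves uniqueness. It also
  reduces existence to local existence, since finitely many local solutions can
  be rescaled to agree on overlaps.

  Let \(q\) be a projection of rank one at \(\gamma(t_0)\). By \eqref{eq:theta}
  and continuity of the norm functions, \(\theta(q)\) is a non-zero projection at
  \(\gamma(t)\) for \(t\) in an open interval around \(t_0\). On this interval
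  \(w(t)=1/\rk_{\gamma(t)}(q)\) is a solution, by \eqref{eq:local} applied to
  both \(p\) and \(\theta(q)\).
\end{proof}

We call \(w\) the \emph{weight along} \(\gamma\). By uniqueness, a constant path
has weight \(1\), and reversing a path replaces \(w(1)\) by \(1/w(1)\).

If we do not insist on the T1 axiom, weights already give a counterexample.

\begin{example}\label{ex:coherent}
  Let \(X=[0,1]+\{z\}\). Its open sets are the open subsets \(W\) of \([0,1]\)
  and, when \(1\in W\), the sets \(W\cup\{z\}\). This is a compact, coherent,
  almost Hausdorff Dini space. We claim that it is not realisable.

  Suppose that \(X=\Prim E\) with \(E\) of type I, and let \(I\) be the ideal
  with \(\Prim I=[0,1]\). Then \(I\) is liminal; let \(w\) be its weight along
  the identity path. An ultrafilter converging to \(t\) in \([0,1]\) has limit
  set \(\overline{\{t\}}\), so all norm functions of \(E\) are continuous on
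  \([0,1]\). Take a self-adjoint \(b\) with \(\pi_z(b)\) a non-zero projection.
  As \(b^2-b\in I\), the spectrum of \(\pi_1(b)\) has a gap in \((0,1)\).
  Functional calculus and \eqref{eq:theta} give a self-adjoint \(p\) with
  \(\pi_z(p)\neq0\) which is a projection at each point of some interval
  \((t_0,1]\). Since \(z\in\overline{\{1\}}\) and \(\pi_1(I)=\bK(H_1)\), the
  projection \(\pi_1(p)\) has infinite rank.

  For \(t<1\) the closed sets \([0,t]\) and \(\{z\}\) are disjoint, so \(p\)
  agrees on \([0,t]\) with an element of \(I\). Hence \(w(t)\rk_t(p)\) is a
  finite constant \(c\) on \((t_0,1)\). Given \(n\), choose \(q\in I\) which is a
  projection near \(1\), with \(\pi_1(q)\leq\pi_1(p)\) of rank \(n\). For \(t\)
  near \(1\) we have \(N_{pq-q}(t)<1\), and so \(\rk_t(q)\leq\rk_t(p)\). Thus
  \(nw(1)\leq c\) for all \(n\), which is impossible.
\end{example}

\section{Descent}
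\label{sec:descent}

A continuous map is a \emph{descent morphism} in \(\Top\) exactly when every
convergence \(\fx\leadsto x\) in its codomain is the image of an ultrafilter
convergence in its domain (see \cite{DK70} and \cite[Section~3]{CHP25}). We now
characterise the realisable compactifications by an arc in terms of such maps.
\begin{center}
  \emph{In this section \(Z\) is the interval \([1,2]\).}
\end{center}

\begin{lemma}\label{lem:h}
  Let \(E\) be liminal, with \(Z\) a closed subspace of \(\Prim E\). After
  replacing \(E\) by a matrix algebra \(M_m(E)\), there is a positive \(h\in E\)
  with \(\|h\|\leq2\) such that the non-zero spectrum of \(\pi_z(h)\) is
  \(\{z\}\), for all \(z\in Z\).
\end{lemma}
\begin{proof}
  Write \(E_C\) for the quotient of \(E\) corresponding to a closed set \(C\).
  Since \(Z\) is tame and compact, \eqref{eq:theta} lets us cut it into
  consecutive closed intervals \(C_1,\dots,C_k\) with nowhere vanishing
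  projections \(p_i\in E_{C_i}\). Passing to \(M_m(E)\) and replacing each
  \(p_i\) by a sum of copies of itself, we arrange that \(p_i\) and \(p_{i+1}\)
  have equal rank at the common endpoint of \(C_i\) and \(C_{i+1}\).

  Two projections of equal finite rank are conjugate under \(\exp(\mathrm{i}y)\)
  for a self-adjoint \(y\) of finite rank, and \(y\) lifts to a self-adjoint
  element of \(E\). Conjugating \(p_2,\dots,p_k\) in turn, we make consecutive
  projections agree at their common endpoint. As \(E_{C\cup C'}\) is the pullback
  of \(E_C\) and \(E_{C'}\) over \(E_{C\cap C'}\), they glue to a nowhere
  vanishing projection of \(E_Z\). By the Dauns--Hofmann theorem we may multiply
  it by the function \(z\mapsto z\). Let \(h\) be a positive lift of the product
  with the same norm.
\end{proof}

\begin{theorem}\label{thm:arc}
  For a compactification \(X\) of \(A\) by \(Z=[1,2]\), the following conditions
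  are equivalent.
  \begin{tfae}
  \item\label{arc:1} \(X\) is realisable.
  \item\label{arc:2} \(X\) is the primitive ideal space of a separable unital
    \(C^*\)-algebra whose irreducible representations are finite-dimensional.
  \item\label{arc:3} \(X\) is presented by the initial lift in \(\TopV\) of an
    equicontinuous family of maps \(A\to Z\).
  \item\label{arc:4} There are a non-empty compact metrisable space \(T\) and a
    Hausdorff compactification \(P\) of \(A\times T\) by \(Z\) such that the map
    \(\rho\colon P\to X\), given by the projection \(A\times T\to A\) and the
    identity of \(Z\), is a descent morphism in \(\Top\).
  \end{tfae}
\end{theorem}
\begin{proof}
  The implication \ref{arc:2}\(\implies\)\ref{arc:1} is clear.

  \ref{arc:1}\(\implies\)\ref{arc:3}: Let \(X=\Prim E\) with \(E\) of type I.
  Since \(X\) is T1, \(E\) is liminal. Take \(h\) as in Lemma~\ref{lem:h}, and
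  let \(s(x)\subseteq[0,2]\) be the spectrum of \(\pi_x(h)\) together with \(0\).
  For continuous \(\varphi\) with \(\varphi(0)=0\), we have
  \(N_{\varphi(h)}(x)=\max_{s(x)}|\varphi|\). These maxima determine a closed set
  containing \(0\), so \eqref{eq:fell} gives
  \[
    \sigma(Us(\fx))=\bigwedge_{x\in\lim\fx}s(x)\quad\text{in }V[0,2].
  \]
  Thus \(s\) is continuous on \(A\) for the Hausdorff metric, and
  \(\sigma(Us(\fa))=\{0\}\cup\lim\fa\) for divergent \(\fa\). It follows that,
  for \(a\) outside some compact set \(K\subseteq A\), the set \(s(a)\) misses
  \([1/3,2/3]\) and meets \((2/3,2]\).

  For such \(a\), let \(\lambda_1\leq\dots\leq\lambda_n\) be the eigenvalues of
  \(\pi_a(h)\) above \(1/2\), with multiplicity; here \(n\) depends on \(a\). Put
  \[
    f_u(a)=\lambda_{\lceil un\rceil}\qquad(0<u\leq1).
  \]
  We claim that the family \((f_u)\) is equicontinuous at \(a\). Let
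  \(\mu_1<\dots<\mu_l\) be the distinct \(\lambda_j\), with multiplicities
  \(m_1,\dots,m_l\). Let \(0<\varepsilon<1/6\) be so small that the intervals
  \(J_i=[\mu_i-\varepsilon,\mu_i+\varepsilon]\) are disjoint. For \(a'\) near
  \(a\) we have \(s(a')\subseteq[0,1/2]\cup J_1\cup\dots\cup J_l\). Choose a
  continuous \(\varphi_i\) equal to \(1\) on \(J_i\) and to \(0\) on the rest of
  this union. By \eqref{eq:local} applied to the \(\varphi_i(h)\), for \(a'\)
  near \(a\) the operator \(\pi_{a'}(h)\) has exactly \(km_i\) eigenvalues in
  \(J_i\), where \(k\geq1\) depends on \(a'\) but not on \(i\). Therefore both
  \(f_u(a)=\mu_i\) and \(f_u(a')\in J_i\) are equivalent to
  \[
    m_1+\dots+m_{i-1}<un\leq m_1+\dots+m_i.
  \]
  So \(|f_u(a')-f_u(a)|\leq\varepsilon\) for all \(u\), as claimed.

  Choose a continuous \(\psi\colon A\to[0,1]\) which vanishes near \(K\) and
  equals \(1\) outside a compact set. The maps \(1+\psi\,(\max(f_u,1)-1)\) form
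  an equicontinuous family \(A\to Z\). Outside a compact set, their initial lift
  sends \(a\) to the image of \(s(a)\cap[2/3,2]\) under \(\max(-,1)\). Its limit
  along a divergent \(\fa\) is therefore \(\lim\fa\).

  \ref{arc:3}\(\implies\)\ref{arc:2}: Exhaust \(A\) by non-empty compact sets
  \(K_n\subseteq\operatorname{int}K_{n+1}\), \(n\geq1\), and put
  \(K_0=K_{-1}=\varnothing\). Cover \(K_n\setminus\operatorname{int}K_{n-1}\) by
  finitely many non-empty open subsets of \(K_{n+1}\setminus K_{n-2}\) on which
  each member \(f\) of the family oscillates by at most \(1/n\). Together these
  form a locally finite cover \((W_j)\), where \(W_j\) comes from stage \(n_j\).
  Choose \(a_j\in W_j\) and a subordinate partition of unity \((\psi_j)\), and
  replace \(f\) by
  \[
    \sum_j\psi_j\,\lfloor n_jf(a_j)\rfloor/n_j.
  \]
  This changes \(f\) by at most \(2/n\) outside \(K_n\). By
  Lemma~\ref{lem:asymp}, the initial lift \(\beta\) of the new family still
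  presents \(X\). Moreover, the set \(S_n\) of restrictions of the new maps to
  \(K_n\) is finite.

  Let \(Q=\bigotimes_nM_{|S_n|}(\mathbb{C})\), and let \(Q_n\subseteq Q\) be the
  product of the first \(n\) factors. Inductively choose non-zero orthogonal
  projections \(q_f\in Q_n\), for \(f\in S_n\), with sum \(1\), such that \(q_f\)
  is the sum of the \(q_g\) with \(g\in S_{n+1}\) extending \(f\). Then
  \[
    h(a)=\sum_{f\in S_n}f(a)q_f\qquad(a\in K_n)
  \]
  defines a continuous map \(h\colon A\to Q\), and \(h(a)\) has spectrum
  \(\beta(a)\). Let \(E\) consist of the pairs \((F,\varphi)\in C_b(A,Q)\times
  C(Z)\) such that \(F(K_n)\subseteq Q_n\) for all \(n\) and
  \(\|F(a)-\varphi(h(a))\|\) tends to \(0\) at infinity. This is a separable
  unital \(C^*\)-algebra. It maps onto \(C(Z)\), with kernel
  \[
    I=\{F\in C_0(A,Q)\mid F(K_n)\subseteq Q_n\text{ for all }n\}.
  \]
  The central subalgebra \(C_0(A)\) contains an approximate unit of \(I\), so
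  each irreducible representation of \(I\) factors through evaluation at a point
  \(a\). This evaluation has as image the matrix algebra \(Q_n\), where \(n\) is
  least with \(a\in K_n\). Hence \(\Prim E=A+Z\) as a set, with norm functions
  \(\|F(a)\|\) and \(|\varphi(z)|\). Since
  \(\|\varphi(h(a))\|=\max_{\beta(a)}|\varphi|\), Lemma~\ref{lem:recognise}
  applies.

  \ref{arc:3}\(\iff\)\ref{arc:4}: Let \(T\) be non-empty, compact and metrisable,
  and let \(g\colon A\times T\to Z\) be continuous. The family \((g(-,t))_{t\in
  T}\) is equicontinuous, with initial lift \(\beta(a)=g(\{a\}\times T)\). By
  Ascoli's theorem, the initial lift of each non-empty equicontinuous family has
  this form: take for \(T\) its closure in \(Z^A\). The compactification
  \(P=X_{e\cdot g}\) of \(A\times T\) is Hausdorff, as its ultrafilters have
  unique limits. By Tietze's theorem, each Hausdorff compactification of
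  \(A\times T\) by \(Z\) has this form: take for \(g\) the restriction of a
  retraction onto \(Z\).

  It remains to show that \(\rho\colon X_{e\cdot g}\to X\) is a descent morphism
  if and only if \((A,\beta)\) presents \(X\). Since
  \(\beta^-(W)=\rho(g^{-1}(W))\), a point \(z\) lies in \(\sigma(U\beta(\fa))\)
  exactly when the sets \(g^{-1}(W)\), for open \(W\ni z\), and \(\rho^{-1}(S)\),
  for \(S\in\fa\), have the finite intersection property. That is,
  \[
    \sigma(U\beta(\fa))=\{\lim\nolimits_{\fw}g\mid U\rho(\fw)=\fa\},
  \]
  where \(\fw\) runs over the ultrafilters on \(A\times T\). As \(T\) is compact,
  \(\fw\) is divergent if and only if \(U\rho(\fw)\) is. Hence \(\rho\) is
  continuous exactly when \(\sigma(U\beta(\fa))\subseteq\lim\fa\) for all
  divergent \(\fa\), and it lifts all convergences exactly when the reverse
  inclusions hold.
\end{proof}

\begin{corollary}\label{cor:counter}
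  Let \(S^1\) be \([1,2]\) with its endpoints identified, let \(A=\bN\times
  S^1\), and put
  \[
    \alpha(n,t)=\{1,t,2\}.
  \]
  Then \(X_\alpha\) is a compact, almost Hausdorff, T1 Dini space in which each
  ultrafilter has at most three limits, and \(X_\alpha\) is not realisable.
\end{corollary}
\begin{proof}
  The first part follows from Proposition~\ref{prop:dini}. Suppose that
  \(X_\alpha\) is realisable. By Theorem~\ref{thm:arc} and Lemma~\ref{lem:asymp},
  on some circle \(\{n\}\times S^1\) the map \(\alpha\) is at distance less than
  \(1/10\) from an initial lift. So there is a continuous \(f\colon[1,2]\to Z\)
  with \(f(1)=f(2)\), with \(f(t)\) within \(1/10\) of \(\{1,t,2\}\) for all
  \(t\), and with \(|f(3/2)-3/2|<1/10\).

  On \([1,3/2]\) the map \(f\) omits the value \(7/4\), so \(f(1)<7/4\). On
  \([3/2,2]\) it omits \(5/4\), so \(f(2)>5/4\). But \(f(1)=f(2)\) is within
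  \(1/10\) of \(\{1,2\}\), a contradiction.
\end{proof}

\begin{remark}
  By Glimm's theorem \cite{Gli61}, a separable \(C^*\)-algebra whose space of
  classes of irreducible representations is T0 is of type I. So the space above
  is not the spectrum \(\widehat{E}\) of any separable \(C^*\)-algebra \(E\), nor
  the unitary dual of any second countable locally compact group.
\end{remark}

\section{Rational points}
\label{sec:rational}

When \(Z\) contains a cycle, Lemma~\ref{lem:h} has no analogue, because the
weight along a closed path need not return to its initial value. An algebra is
free to choose these rational factors. We show that this freedom makes the
inverse problem Diophantine.

A \emph{network} \(\cR\) consists of a non-empty finite set \(\Omega\) and
antisymmetric relations \(R_1,\dots,R_l\) on \(\Omega\), with \(l\geq1\), each
having domain and range \(\Omega\). Pairs \((x,x)\) are allowed. We identify
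\(\Omega\) with the standard basis of \(\bR^\Omega\) and put
\(\gamma_{xy}(t)=(1-t)x+ty\). Let \(Z\) be the graph formed by the segments
\(\gamma_{xy}([0,1])\) with \((x,y)\in R_1\cup\dots\cup R_l\). Let \(G\) be a
wedge of \(l\) circles, with base point \(o\) and loops
\(\lambda_i\colon[0,1]\to G\). We define
\[
  \alpha_0\colon G\longrightarrow VZ,\qquad
  \alpha_0(\lambda_i(t))=\{\gamma_{xy}(t)\mid(x,y)\in R_i\}.
\]
Then \(\alpha_0(o)=\Omega\), and \(\alpha_0\) is continuous for the Hausdorff
metric. By antisymmetry, for \(0<t<1\) the points \(\gamma_{xy}(t)\) with
\((x,y)\in R_i\) are distinct.

Put \(A=\bN\times G\) and \(\alpha(n,a)=\alpha_0(a)\), and write \(X_\cR\) for
\(X_\alpha\). By Proposition~\ref{prop:dini}, this is a compact, almost
Hausdorff, T1 Dini space. A divergent ultrafilter whose image in \(G\) converges
to \(a\) has limit set \(\alpha_0(a)\).

We associate to \(\cR\) a system \(\Sigma(\cR)\) in the unknowns \(r_{xy}\) for
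\(x,y\in\Omega\), \(c_i\) for \(1\leq i\leq l\), and \(\tau^i_{xy}\) for
\((x,y)\in R_i\). Its equations are
\[
  r_{xy}r_{yx}=1,\qquad
  \sum_{y\,:\,(x,y)\in R_i}\tau^i_{xy}=1,\qquad
  \sum_{x\,:\,(x,y)\in R_i}r_{xy}\tau^i_{xy}=c_i,
\]
for all values of the free indices.

\begin{theorem}\label{thm:network}
  For a network \(\cR\), the following conditions are equivalent.
  \begin{tfae}
  \item\label{net:1} \(X_\cR\) is realisable.
  \item\label{net:2} \(X_\cR\) is the primitive ideal space of a separable
    liminal algebra.
  \item\label{net:3} \(\Sigma(\cR)\) has a solution in positive rational numbers.
  \end{tfae}
\end{theorem}
\begin{proof}
  The implication \ref{net:2}\(\implies\)\ref{net:1} is clear.

  \ref{net:1}\(\implies\)\ref{net:3}: Let \(X_\cR=\Prim E\), with \(E\) of type I
  and hence liminal. Fix a free ultrafilter on \(\bN\), and let \({}^*\bQ\) be
  the corresponding ultrapower of \(\bQ\). It suffices to find a positive
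  solution in \({}^*\bQ\), since finitely many equations and inequalities which
  hold there also hold at a common index.

  For \(a\in G\) and self-adjoint \(p\), let \({}^*\!\rk_a(p)\in{}^*\bQ\) be the
  class of the sequence \((\rk_{(n,a)}(p))_n\). The image of our ultrafilter
  under \(n\mapsto(n,a)\) has limit set \(\alpha_0(a)\). By Lemma~\ref{lem:rank},
  there are positive elements \(m(a,z)\in{}^*\bQ\), for \(z\in\alpha_0(a)\), such
  that
  \begin{equation}\label{eq:mult}
    {}^*\!\rk_a(p)=\sum_{z\in\alpha_0(a)}\rk_z(p)\,m(a,z)
  \end{equation}
  whenever \(p\) is a projection at each point of \(\alpha_0(a)\).

  Fix \(i\) and write \(\lambda=\lambda_i\). Let \(w_n\) be the weight along
  \(t\mapsto(n,\lambda(t))\), and let \(W(t)\in{}^*\bQ\) be the class of
  \((w_n(t))_n\). For \(s=(x,y)\in R_i\), let \(w_s\) be the weight along
  \(\gamma_s=\gamma_{xy}\), and put
  \[
    \Phi_s(t)=W(t)\,m(\lambda(t),\gamma_s(t))/w_s(t)\qquad(0<t<1).
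  \]
  We claim that, for \(t_0\in[0,1]\), \(z\in\alpha_0(\lambda(t_0))\) and all
  \(t\in(0,1)\) near \(t_0\),
  \begin{equation}\label{eq:flow}
    W(t_0)\,m(\lambda(t_0),z)
    =\sum_{s\in R_i,\ \gamma_s(t_0)=z}w_s(t_0)\,\Phi_s(t).
  \end{equation}

  Choose a self-adjoint element which is a projection of rank one at \(z\) and
  vanishes at the other points of \(\alpha_0(\lambda(t_0))\), and let \(q\) be
  its image under \(\theta\). Norm functions are continuous on \(Z\). So, by
  \eqref{eq:theta} and Lemma~\ref{lem:weight}, there is a compact interval \(J\),
  a neighbourhood of \(t_0\) in \([0,1]\), such that for \(t\in J\) and
  \(s\in R_i\) the element \(q\) is a projection at \(\gamma_s(t)\), with
  \[
    \rk_{\gamma_s(t)}(q)=
    \begin{cases}
      w_s(t_0)/w_s(t)&\text{if }\gamma_s(t_0)=z,\\
      0&\text{otherwise.}
    \end{cases}
  \]
  For all but finitely many \(n\), we have \(N_{q^2-q}<3/16\) on the whole of
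  \(\{n\}\times\lambda(J)\). Otherwise the exceptional points would form a member
  of a divergent ultrafilter; its limit set would be \(\alpha_0(\lambda(t))\) for
  some \(t\in J\), contrary to \eqref{eq:fell}. For these \(n\), the element
  \(\theta(q)\) is a projection along \(\{n\}\times\lambda(J)\), so
  \(w_n(t)\rk_{(n,\lambda(t))}(q)\) is constant on \(J\). Thus
  \(W(t)\,{}^*\!\rk_{\lambda(t)}(q)\) is constant on \(J\). Computing it at
  \(t_0\) and at \(t\) by \eqref{eq:mult} gives \eqref{eq:flow}.

  For \(0<t_0<1\) the sum in \eqref{eq:flow} has one term, and the equation says
  that \(\Phi_s(t_0)=\Phi_s(t)\). Hence \(\Phi_s\) is locally constant on
  \((0,1)\), and has a constant positive value \(\Phi^i_{xy}\). Put
  \(m_x=m(o,x)\) and \(c_i=W(1)\). If \(\gamma_{xy}\) is a path in \(Z\), let
  \(\eta_{xy}\) be the value at \(1\) of its weight; otherwise let
  \(\eta_{xy}=1\). Neither \(m_x\) nor \(\eta_{xy}\) depends on \(i\), and
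  \(\eta_{xy}\eta_{yx}=1\). For \(t_0=0\) and \(t_0=1\), equation \eqref{eq:flow}
  reads
  \[
    m_x=\sum_y\Phi^i_{xy}
    \qquad\text{and}\qquad
    c_im_y=\sum_x\eta_{xy}\Phi^i_{xy}.
  \]
  So \(r_{xy}=\eta_{xy}m_x/m_y\) and \(\tau^i_{xy}=\Phi^i_{xy}/m_x\), with these
  \(c_i\), solve \(\Sigma(\cR)\).

  \ref{net:3}\(\implies\)\ref{net:2}: We use stable versions of standard building
  blocks (compare \cite{Raz02}). Let \(\bK\) denote the compact operators on
  \(H=\ell^2\), and identify each finite power \(H^k\) with \(H\). Let
  \(\iota_k\colon\bK\to\bK\) send \(b\) to the sum of \(k\) copies of \(b\).
  Suppose that a finite graph has a positive integer attached to each end of each
  edge. Consider the algebra of families consisting of an element \(b_v\in\bK\)
  for each vertex \(v\) and a continuous function \([0,1]\to\bK\) for each edge,
  whose value at an end with vertex \(v\) and integer \(k\) is \(\iota_k(b_v)\).
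  It is an extension of a sum of copies of \(\bK\) by a sum of copies of
  \(C_0((0,1),\bK)\). Its irreducible representations are therefore the
  evaluations at the vertices and at the interior points of the edges. Each has
  image \(\bK\), and the norm functions are continuous on the graph.

  Given a positive rational solution, choose positive integers \(a_{xy}\) with
  \(r_{xy}=a_{yx}/a_{xy}\) and \(a_{xx}=1\). Choose \(k\geq1\) so that all the
  numbers \(k\), \(kc_i\) and \(j^i_{xy}=k\tau^i_{xy}/a_{xy}\) are integers. Let
  \(B\) be the algebra of the graph \(Z\), with \(a_{xy}\) attached to the end
  \(x\) of the edge joining \(x\) and \(y\). Let \(D\) be the algebra of \(G\),
  with \(k\) and \(kc_i\) attached to the initial and final ends of
  \(\lambda_i\).

  For \((x,y)\in R_i\) we have a pointwise norm-continuous path of non-degenerate
  representations \(\pi_{xy,t}\colon B\to\bK\). It equals
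  \(\pi_{\gamma_{xy}(t)}\) for \(0<t<1\), starts at the sum of \(a_{xy}\) copies
  of \(\pi_x\), and ends at the sum of \(a_{yx}\) copies of \(\pi_y\). Let
  \(\Psi_{i,t}\) be the sum over \((x,y)\in R_i\) of \(j^i_{xy}\) copies of
  \(\pi_{xy,t}\). The multiplicities of \(\pi_x\) in \(\Psi_{i,0}\) and of
  \(\pi_y\) in \(\Psi_{i,1}\) are
  \[
    \sum_yj^i_{xy}a_{xy}=k
    \qquad\text{and}\qquad
    \sum_xj^i_{xy}a_{yx}=kc_i.
  \]
  Put \(\Psi_o=\bigoplus_{x\in\Omega}\pi_x\). The unitary group of \(H\) is
  path-connected in norm. After conjugating \(\Psi_{i,t}\) by a path of
  unitaries, we may thus assume that \(\Psi_{i,0}=\iota_k\Psi_o\) and
  \(\Psi_{i,1}=\iota_{kc_i}\Psi_o\). We obtain a homomorphism
  \(\Psi\colon B\to D\) with
  \[
    N_{\Psi(b)}(a)=\max\{N_b(z)\mid z\in\alpha_0(a)\}\qquad(a\in G).
  \]
  Let \(E\) consist of the pairs \(((d_n)_n,b)\), where \(b\in B\) and
  \((d_n)_n\) is a sequence in \(D\) converging to \(\Psi(b)\). This algebra has
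  the ideal \(c_0(\bN,D)\), with quotient \(B\). It is separable and liminal, and
  Lemma~\ref{lem:recognise} gives \(\Prim E=X_\cR\).
\end{proof}

We next show that the systems \(\Sigma(\cR)\) can express arbitrary polynomial
equations. The idea of breaking an equation into elementary steps and imposing
each step by a small configuration is that of the universality theorems in
combinatorial geometry \cite{Mne88, Stu87}.

A \emph{pattern} on a finite set \(\Omega_0\) is a non-empty relation \(P\) whose
domain \(L\) and range \(L'\) are disjoint. Let \(r=(r_{xy})_{x,y\in\Omega_0}\)
be positive rationals with \(r_{xy}r_{yx}=1\). We say that \(r\) \emph{satisfies}
\(P\) if there are positive rationals \(\tau_{xy}\), for \((x,y)\in P\), with
\[
  \sum_y\tau_{xy}=1\quad(x\in L),\qquad
  \sum_xr_{xy}\tau_{xy}=1\quad(y\in L').
\]

\begin{lemma}\label{lem:pattern}
  From patterns \(P_1,\dots,P_l\) on \(\Omega_0\) one can compute a network
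  \(\cR\) such that \(\Sigma(\cR)\) has a positive rational solution if and only
  if some \(r\) satisfies all the \(P_i\).
\end{lemma}
\begin{proof}
  Let \(L_i\) and \(L_i'\) be the domain and range of \(P_i\). Put
  \(\Omega=\Omega_0+\{*_0,*_1,\dots,*_l\}\) and
  \[
    R_i=P_i\cup(L_i'\times\{*_i\})\cup(\{*_i\}\times L_i)
    \cup\{(x,x)\mid x\notin L_i\cup L_i'\cup\{*_i\}\}.
  \]
  This is a network. In a positive solution we have \(r_{xx}=1\), and the
  equations at \(*_0\) give \(c_i=1\). The equations for \(P_i\) are then among
  those of \(\Sigma(\cR)\).

  Conversely, suppose that \(r\) satisfies all the patterns. Keep the values
  \(\tau^i_{xy}\) on \(P_i\). Put \(c_i=1\), put \(\tau^i_{xx}=1\) for
  \((x,x)\in R_i\), and put
  \[
    \tau^i_{y*_i}=1,\quad r_{y*_i}=1/|L_i'|\quad(y\in L_i'),\qquad
    \tau^i_{*_ix}=1/|L_i|,\quad r_{*_ix}=|L_i|\quad(x\in L_i).
  \]
  Extend \(r\) by reciprocity, and by \(1\) on the remaining pairs. This solves
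  \(\Sigma(\cR)\).
\end{proof}

We need two kinds of pattern; in both, the equations determine \(\tau\). For
distinct \(x_1,\dots,x_k,y\), the pattern \(\{x_1,\dots,x_k\}\times\{y\}\) is
satisfied exactly when
\begin{equation}\label{eq:sum}
  r_{x_1y}+\dots+r_{x_ky}=1.
\end{equation}
For distinct \(a,y,x,b\), let \(P(a,y,x,b)=\{(a,y),(x,y),(x,b)\}\). Here
\(\tau_{ay}=1\), \(\tau_{xb}=r_{bx}\) and \(\tau_{xy}=1-r_{bx}\). So this pattern
is satisfied exactly when
\begin{equation}\label{eq:prod}
  r_{bx}<1\qquad\text{and}\qquad 1-r_{ay}=r_{xy}(1-r_{bx}).
\end{equation}

\begin{theorem}\label{thm:H10}
  \begin{enumerate}
  \item\label{H:1} From a polynomial \(F\in\bZ[t_1,\dots,t_k]\) one can compute a
    network \(\cR\) such that \(X_\cR\) is realisable if and only if \(F\) has a
    zero in \(\bQ^k\).
  \item\label{H:2} From a network \(\cR\) one can compute an integer polynomial
    which has a rational zero if and only if \(X_\cR\) is realisable.
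  \end{enumerate}
  Hence deciding whether \(X_\cR\) is the primitive ideal space of a type I
  algebra is many-one equivalent to Hilbert's tenth problem over \(\bQ\).
\end{theorem}
\begin{proof}
  \ref{H:1} Choose \(n\geq\max(2,\deg F)\). The form
  \[
    \widetilde{F}=u_0^n\,F\big((u_1-v_1)/u_0,\dots,(u_k-v_k)/u_0\big)
  \]
  has a positive rational zero if and only if \(F\) has a rational zero. Write
  \(\widetilde{F}=F_+-F_-\), where \(F_+\) and \(F_-\) are non-empty sums of
  monomials of degree \(n\), with repetitions allowed. Compute each occurrence of
  a monomial by its own chain of \(n-1\) equations \(w=uv\), each of which
  introduces a new unknown \(w\). With one more unknown \(s\), add the equations
  \(F_++s=1\) and \(F_-+s=1\), whose left sides are now sums of distinct
  unknowns. Finally replace each equation \(w=uv\) by
  \[
    v+v'=1,\qquad w+w'=1,\qquad 1-w'=u(1-v'),
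  \]
  with new unknowns \(v'\) and \(w'\).

  A positive rational solution of the resulting system gives a positive rational
  zero of \(\widetilde{F}\). Conversely, such a zero can be scaled so that its
  coordinates and \(F_+=F_-\) are less than \(1\). All partial products are then
  less than \(1\), and the zero extends to a positive solution.

  We translate this system into patterns. Let \(\Omega_0\) contain a point \(y\)
  and one point for each unknown, and let \(r_{uy}\) represent the value of the
  unknown \(u\). The linear equations are imposed by \eqref{eq:sum}. For each
  equation \(1-w'=u(1-v')\), add three new points \(x,b,b'\) and the patterns
  \[
    \{(x,y)\},\quad\{(u,x)\},\quad P(v',y,x,b'),\quad P(b',x,u,b),\quad
    P(w',y,u,b).
  \]
  By \eqref{eq:sum} and \eqref{eq:prod}, the first four hold exactly when
  \[
    r_{xy}=r_{ux}=1\qquad\text{and}\qquad r_{bu}=r_{b'x}=r_{v'y}<1.
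  \]
  The inequality already follows from \(v+v'=1\). The equalities only prescribe
  \(r\) on four different pairs, each containing one of the new points. Given
  them, the fifth pattern says that \(1-r_{w'y}=r_{uy}(1-r_{v'y})\). So the
  patterns can be satisfied together if and only if \(F\) has a rational zero.
  Now apply Lemma~\ref{lem:pattern} and Theorem~\ref{thm:network}.

  \ref{H:2} By Lagrange's four-square theorem, a rational \(u\) is positive if
  and only if \(u(s_1^2+s_2^2+s_3^2+s_4^2)=1\) for some rationals \(s_j\). Add
  such an equation to \(\Sigma(\cR)\) for each unknown, write all equations in
  the form \(f=0\), and take the sum of the squares of the polynomials \(f\). The
  assertion follows from Theorem~\ref{thm:network}.
\end{proof}

\begin{examples}
  \begin{enumerate}
  \item For \(\Omega=\{x,y\}\) with the single relation
    \(\{(x,x),(x,y),(y,y)\}\), the space \(X_\cR\) is that of
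    Corollary~\ref{cor:counter}. A positive solution would have
    \(c=\tau_{xx}<1\) and \(c=1+r_{xy}\tau_{xy}>1\). Here the system does not
    even have a positive real solution.
  \item Lemma~\ref{lem:pattern} and the translation into patterns work equally
    over \(\bR\). So, for \(F=t^2-2\), the system \(\Sigma(\cR)\) has positive
    real solutions, and \(X_\cR\) fails to be realisable because \(\sqrt2\) is
    irrational. For \(F=t^2-4\) the same procedure gives the primitive ideal
    space of a separable liminal algebra.
  \end{enumerate}
\end{examples}

\end{document}
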